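\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}

\title[The molecular origami conjecture]{Block-and-hole graphs with flat blocks:\\ The molecular origami conjecture}
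\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a structure assembled in $3$-space from rigid bodies, bars, pins and hinges gains no infinitesimal degrees of freedom when its bodies are made flat by generically lifting a generic plane drawing. The pattern of incidences is arbitrary. This establishes the molecular origami conjecture of Chen, Cruickshank and Kitson for polyhedral surfaces of any genus, with any number of non-triangular faces and holes. The $3$-dimensional molecular theorem of Katoh and Tanigawa is a special case.
\end{abstract}

\maketitle

\section{Introduction}

A graph is called \emph{$3$-rigid} when its generic bar-and-joint frameworks in $\R^3$ are infinitesimally rigid. A \emph{block-and-hole graph} models a polyhedral sphere from which some faces have been removed. Each remaining non-triangular face is braced by a minimally $3$-rigid graph, called a block. When there is one block or one hole, Cruickshank, Kitson and Power \cite{ckp} proved that minimal $3$-rigidity is equivalent to $(3,6)$-tightness, and Chen, Cruickshank and Kitson \cite{cck} turned this into a pebble game test.

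These results do not apply directly to polyhedral surfaces, because the vertices of a face are coplanar and hence not generic. The \emph{molecular origami conjecture} \cite[Section 4.3]{cck} asserts that the generic model nevertheless gives the right answer. Its prototype is the molecular conjecture of Tay and Whiteley \cite{tw}, which says that the hinges on each body of a body-and-hinge framework can be made coplanar without loss of rigidity. That conjecture was proved in the plane by Jackson and Jord\'an \cite{jj}, following Whiteley \cite{whiteley}, and in all dimensions by Katoh and Tanigawa \cite{kt}. On a surface the hinges must also meet at the vertices, and two faces may share just one vertex. The tree-packing count on which \cite{kt} is based then no longer describes rigidity.

We prove the molecular origami conjecture for arbitrary systems of bodies and bars (Theorem \ref{t:intro}). The proof is an induction on the number of vertices. It is set up in Section \ref{s:lifts}, where a count produces a vertex of one of three simple types. For two of these types, putting the vertex back could fail because of a hidden linear relation among the flexes of the remaining structure. In Section \ref{s:five} we exclude the first relation by flattening five points. In Section \ref{s:ratio} we exclude the second by applying different projective transformations to different parts of the structure. The induction is completed in Section \ref{s:main}. In Section \ref{s:app} we return to polyhedral surfaces and describe what is left open.

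Several ideas come from earlier work. Replacing a rigid part by a single panel is a step in \cite{kt}. The vertex weights of Section \ref{s:lifts} follow Lov\'asz and Yemini \cite{ly} and Jackson, Jord\'an and Vill\'anyi \cite{jjv}, and the count that they add up to is due to Dress (see \cite{jjv}). Classifying the exceptional motions at a vertex of degree five, and then excluding them, is the strategy used for cofactor matroids by Clinch, Jackson and Tanigawa \cite{cjt}. We work in homogeneous coordinates, as in Crapo and Whiteley \cite{cw}.

\begin{definition}
A \emph{panel graph} is a pair $H=(G,\cB)$, where $G=(V,E)$ is a finite simple graph and $\cB$ is a family of cliques of $G$, each with at least four vertices. The members of $\cB$ are \emph{panels}, and the edges which lie in no panel are \emph{bars}. A \emph{configuration} is a map $p:V\to\R^4\setminus\{0\}$ under which each panel spans a subspace of dimension at least $3$. It is a \emph{panel realisation} if each panel spans a \emph{plane}, that is, a subspace of dimension exactly $3$.

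A \emph{velocity field} at $p$ is a map $u:V\to\R^4$ with $\ip{u_v}{p_v}=0$ for all $v$. Its \emph{strain} on a pair $vw$ is
\[
s_{vw}(u)=\ip{u_v}{p_w}+\ip{u_w}{p_v}.
\]
It is \emph{trivial on} $X\subseteq V$ if there is a skew-symmetric matrix $S$ with $u_v=Sp_v$ for all $v\in X$. A \emph{flex} is a velocity field which has zero strain on each edge and is trivial on each panel. The space of flexes is denoted by $F(H,p)$.
\end{definition}

A point $x\in\R^3$ with velocity $\dot x$ corresponds to $p_v=(x,1)$ and $u_v=(\dot x,-\dot x\cdot x)$, so these are the usual infinitesimal motions. Multiplying $p_v$ and $u_v$ by the same nonzero scalar has no effect on the definitions.

A point of an irreducible variety defined over $\Q$ is \emph{generic} if it lies in no proper subvariety defined over $\Q$. Let $r(G)$ be the rank of $G$ in the generic $3$-dimensional rigidity matroid, and put $f(G)=3|V|-r(G)$. At a generic configuration, $\dim F(H,p)=f(G)$. The matrix $S$ of a panel is determined by $u$, so $F(H,p)$ is isomorphic to the kernel of a matrix depending polynomially on $p$. Its dimension is therefore upper semicontinuous, and
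\begin{equation}\label{e:lower}
\dim F(H,p)\geq f(G)\qquad\text{for every configuration }p.
\end{equation}

\begin{definition}
A \emph{drawing} is a map $q:V\to\R^3$, regarded as a placement of $V$ in the projective plane. A function on $X\subseteq V$ is \emph{linear} if it has the form $v\mapsto\ell(q_v)$ with $\ell$ linear. A \emph{lift} is a function $z\in\R^V$ which is linear on each panel. Let $\cX(H)$ be the set of panel realisations $p=(q,z)$ such that each panel spans $\R^3$ under $q$, the space of lifts of $q$ has its generic dimension, and $z$ is a lift. This is a vector bundle over a Zariski open set of drawings, so it is smooth and irreducible. We put
\[
\varphi(H)=\dim F(H,p),\qquad p\text{ generic in }\cX(H).
\]
\end{definition}

\begin{thm}\label{t:intro}
Every panel graph $H=(G,\cB)$ satisfies $\varphi(H)=f(G)$.
\end{thm}

The conjecture is stated informally in \cite{cck}, and we take a generic polyhedral surface to be a generic point of $\cX(H)$. By \eqref{e:lower} and Theorem \ref{t:intro}, such a point has the fewest flexes among all panel realisations. Maximal rank is also the sense in which the molecular theorem is stated in \cite{kt}.

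Apart from standard linear algebra and algebraic geometry, the proof uses one outside result. For $X\subseteq V$, let $D(X)$ be the space of vectors $\lambda\in\R^V$ which are supported on $X$ and satisfy $\sum_v\lambda_vq_v=0$. For a family $\cA$ of sets of size at least three, put
\[
D(\cA)=\sum_{B\in\cA}D(B),\qquad
\delta(\cA)=\Big|\bigcup\cA\Big|-\sum_{B\in\cA}(|B|-3).
\]
The lifts of $\cA$ form the space $K(\cA)=D(\cA)^\perp$. A family is \emph{sparse} if $\delta\geq3$ on every nonempty subfamily. It is \emph{strictly sparse} if $\delta\geq4$ on every subfamily with at least two members.

\begin{thm}[Whiteley \cite{whiteley}]\label{t:whiteley}
For a generic drawing, the sum $\sum_{B\in\cA}D(B)$ is direct if and only if $\cA$ is sparse. Equivalently, $\dim K(\cA)=|V|-\sum_{B\in\cA}(|B|-3)$ if and only if $\cA$ is sparse.
\end{thm}

\begin{example}\label{ex:cube}
Two quadrilaterals with a common edge have $\delta=4$, and a generic lift folds them along that edge. The faces of a cube have $\delta=2$, and every lift of a generic drawing puts the whole cube in one plane. Strict sparsity is exactly the condition which prevents this kind of collapse (Lemma \ref{l:flat}). It holds whenever the associated discus-and-hole graph is $(3,6)$-sparse (Corollary \ref{c:origami}).
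\end{example}

\section{Lifts and rigid sets}\label{s:lifts}

Drawings are generic unless we say otherwise.

\subsection{Flat sets}
Observe that
\begin{equation}\label{e:delta}
\delta(\cA+B)=\delta(\cA)+3-\Big|B\cap\bigcup\cA\Big|.
\end{equation}
In particular, two members of a strictly sparse family share at most two vertices. Deleting a vertex which lies in $j\geq1$ members of $\cA$ increases $\delta(\cA)$ by $j-1$. Hence strict sparsity is preserved when a family is restricted to a subset of $V$ and the sets with fewer than four vertices are discarded.

A set $X$ of at least four vertices is \emph{flat} for $\cB$ if every lift of $\cB$ is linear on $X$, that is, if $D(X)\subseteq D(\cB)$. These are the sets which are coplanar at a generic point of $\cX(H)$. Two flat sets with three common vertices have a flat union. Let $\cB^*$ be the family of maximal flat sets. Then $D(\cB^*)=D(\cB)$.

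\begin{lem}\label{l:flat}
Let $\cB$ be a family of sets of size at least four.
\begin{enumerate}[(i)]
\item $\cB^*$ is strictly sparse, and $D(Z)=\sum_{B\subseteq Z}D(B)$ for each $Z\in\cB^*$.
\item If $\cB$ is strictly sparse then $\cB^*=\cB$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $\cA+B$ is a minimal subfamily of $\cB^*$ which has at least two members and $\delta\leq3$. By \eqref{e:delta} we can choose $B'\subseteq B\cap\bigcup\cA$ with $|B'|=\delta(\cA)\geq3$. Then $\delta(\cA+B')=3$, and $\cA+B'$ is sparse by \eqref{e:delta} and minimality. By Theorem \ref{t:whiteley} all its lifts are linear on $\bigcup\cA$. So $\bigcup\cA$ is flat, and hence so is $B\cup\bigcup\cA$. This contradicts maximality.

The spaces $D(Z)$, $Z\in\cB^*$, are therefore independent. Their sum is $D(\cB)$ and each $D(B)$ lies in one of them, which gives the second statement.

(ii) If a $4$-set $X$ lies in no member of $\cB$, then $\cB+X$ is sparse by \eqref{e:delta}, so $X$ is not flat. Thus each $4$-subset of a flat set lies in a member of $\cB$. Two such subsets with three common vertices lie in the same member, so the whole flat set does.
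\end{proof}

\begin{definition}
A set $X$ of at least four vertices is \emph{rigid in $H$} if every flex at a generic point of $\cX(H)$ is trivial on $X$. It is \emph{rigid in $G$} if the same holds at a generic configuration. The panel graph $H$ is \emph{reduced} if every set which is rigid in $H$ lies in a panel, and no panel contains another.
\end{definition}

\begin{lem}\label{l:reduced}
Let $H=(G,\cB)$ be a panel graph.
\begin{enumerate}[(i)]
\item Each $Z\in\cB^*$ is rigid in $H$.
\item If $H$ is reduced then $\cB$ is strictly sparse, and $\delta(\cA)\geq5$ for every subfamily $\cA$ with at least three members.
\end{enumerate}
\end{lem}

\begin{proof}
Each coordinate of a flex $u$ is a lift. So on $Z\in\cB^*$ both $u$ and $p$ are linear functions of $q$. The set $Z$ contains a panel, and the equation $u_v=Sp_v$ extends by linearity from that panel to $Z$. This proves (i), and shows that $\cB=\cB^*$ when $H$ is reduced.

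Suppose that $H$ is reduced, $|\cA|\geq3$ and $\delta(\cA)=4$. On $\bigcup\cA$ the lifts of $\cA$ form a $4$-dimensional space. Since $\bigcup\cA$ is not flat, this space is spanned by the coordinates of $p$. Hence every flex has the form $u_v=Ap_v$ on $\bigcup\cA$. The quadratic form $\ip{Ax}{x}$ vanishes on three distinct planes, so $A$ is skew-symmetric. Thus $\bigcup\cA$ is rigid, a contradiction.
\end{proof}

\subsection{A count}
We regard $p$ and $q$ as matrices with rows indexed by $V$. A symmetric $V\times V$ matrix is \emph{supported on $G$} if its off-diagonal entries vanish at non-edges. It is a \emph{stress} at $p$ if, in addition, it annihilates $p$. The off-diagonal entries identify the stresses with the linear relations among the functionals $s_e$, $e\in E$. At a generic configuration the stresses form a space of dimension $|E|-r(G)$.

The stresses supported on a clique $X$ lie in $\Sym^2D(X)$, the space of symmetric matrices with columns in $D(X)$. At a generic configuration, and for $|X|\geq4$, they form a space of dimension $\binom{|X|-3}{2}$. The following fact is clear in a basis adapted to the direct sum.
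\begin{equation}\label{e:col}
\parbox{0.85\textwidth}{If the spaces $D(X_j)$ are independent and $\Omega_j\in\Sym^2D(X_j)$, then the column space of $\sum_j\Omega_j$ is the direct sum of the column spaces of the $\Omega_j$.}
\end{equation}
Define
\[
\chi(H)=3|V|-|E|+\sum_{B\in\cB}\binom{|B|-3}{2}.
\]
By \eqref{e:lower} and \eqref{e:col}, if $\cB$ is sparse then $\chi(H)\leq f(G)\leq\varphi(H)$. The first inequality is an equality exactly when every stress at a generic configuration is a sum of stresses supported on panels.

Suppose that a vertex $v$ lies on $b$ bars and in $k$ panels $B_1,\dots,B_k$. Define $h\geq0$ by $\deg v=b+\sum_i(|B_i|-1)-h$. Let $H-v$ be obtained by deleting $v$ and discarding any panel left with only three vertices. Then
\begin{equation}\label{e:del}
\chi(H)-\chi(H-v)=3-b-3k+h.
\end{equation}
Since $\binom m2-\binom{m-3}2=3m-6$, we also have $\chi(H)=\sum_v\wt(v)$, where
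\[
\wt(v)=3-\frac b2+\frac h2-\sum_{i=1}^k\Big(3-\frac6{|B_i|}\Big).
\]

\begin{lem}\label{l:weight}
Let $\cB$ be strictly sparse. Then $\wt(v)\leq(3-b)/2$ if $k=1$, and $\wt(v)\leq(3-k-b)/2$ if $k\geq2$. If $\chi(H)>0$ then some vertex is of one of the following types.
\begin{enumerate}[(a)]
\item $k=0$ and $b\leq5$.
\item $k=1$ and $b\leq2$.
\item $k=2$, $b=0$, and the two panels share a second vertex.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\wt(v)\leq3-(b+3k-h)/2$. If $k\leq1$ then $h=0$. If $k\geq2$ then $4\leq\delta(\{B_1,\dots,B_k\})=1+2k-h$. This gives the bounds, and shows that any vertex of positive weight has one of the three types.
\end{proof}

\subsection{The inductive hypothesis}
Call an integer $n$ \emph{good} if $\varphi(H)=\chi(H)$ for every reduced panel graph with at most $n$ vertices. For $|X|\geq4$, let $H+X=(G+X,\cB+X)$ be obtained by making $X$ a clique and a panel.

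\begin{lem}\label{l:good}
Let $H=(G,\cB)$ be a panel graph.
\begin{enumerate}[(i)]
\item If $\varphi(H)=f(G)$ then every set which is rigid in $G$ is rigid in $H$.
\item If $|V|$ is good then $\varphi(H)=f(G)$, and $G$ and $H$ have the same rigid sets.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p$ be generic in $\cX(H)$. If $X$ is rigid in $G$, then \eqref{e:lower} gives $\dim F(H+X,p)\geq f(G+X)=f(G)$. This proves (i).

Now let $X$ be rigid in $H$. The generic points of $\cX(H+X)$ lie in $\cX(H)$, so semicontinuity gives
\[
\varphi(H)=\dim F(H+X,p)\leq\varphi(H+X).
\]
Repeatedly add rigid sets which lie in no panel, and discard panels which lie in other panels. This ends with a reduced panel graph $H'=(G',\cB')$, and
\[
\varphi(H)\leq\varphi(H')=\chi(H')\leq f(G')\leq f(G)\leq\varphi(H).
\]
So $\varphi(H)=f(G)$. Applying this to $H+X$ as well, we get $f(G)\leq f(G+X)$. Thus $X$ is rigid in $G$.
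\end{proof}

\begin{lem}\label{l:delete}
Let $H$ be reduced and let $p$ be generic in $\cX(H)$. Suppose that the planes of the panels at $v$ have linearly independent normals, as is always the case when $k\leq2$. Then the restriction $p'$ of $p$ to $V-v$ is generic in $\cX(H-v)$, the vector $p_v$ is generic over $\Q(p')$ in the intersection of these planes, and $H-v$ is reduced.
\end{lem}

\begin{proof}
The planes at $v$ are determined by $p'$. If $p'$ is perturbed in $\cX(H-v)$, they still meet in a subspace of dimension $4-k$ which passes near $p_v$. Placing $v$ at any nearby point of this subspace gives a point of $\cX(H)$. So the restriction map is dominant, and near $p$ its fibres are open subsets of these subspaces. This gives the first two statements. Flexes of $H$ restrict to flexes of $H-v$, so a set which is rigid in $H-v$ is rigid in $H$. This gives the third.
\end{proof}

\section{Flattening five points}\label{s:five}

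In this section we show that five vertices which always move by an infinitesimal projective transformation have at most one internal degree of freedom. One degree of freedom does occur, for example on the larger side of $K_{5,4}$ (see \cite{br}).

Let $T=(G,\cB)$ be a reduced panel graph. Near any of its points, $\cX(T)$ is cut out by the equations $\lambda(q)\cdot z=0$, where $\lambda(q)$ runs through bases of the spaces $D(B)$ which depend rationally on $q$. These equations have independent differentials. If $z_v=\ell(q_v)$ on $B$, then $\nu_B=(-\ell,1)$ is normal to the plane of $B$. Differentiating $\sum_v\lambda_vq_v=0$, we find that
\begin{equation}\label{e:tangent}
d(\lambda\cdot z)(\dot p)=\sum_{v\in B}\lambda_v\ip{\nu_B}{\dot p_v}.
\end{equation}
For a positive definite $4\times4$ matrix $g$, let $\rho_g$ be the map on $\cX(T)$ whose coordinates are the numbers $\ip{p_v}{g^{-1}p_w}$ with $v=w$ or $vw\in E$.

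\begin{lem}\label{l:kernel}
At every $p\in\cX(T)$, the kernel of $d\rho_g$ is $\{gu:u\in F(T,p)\}$.
\end{lem}

\begin{proof}
A flex $u$ is linear on each panel, so $gu$ is tangent to $\cX(T)$ by \eqref{e:tangent}. It lies in the kernel by the definition of strain.

Conversely, let $gu$ be a tangent vector in the kernel. Then $u$ is a velocity field with zero strain on each edge. On a panel $B$, the functions $v\mapsto\ip{u_v}{p_w}=-\ip{u_w}{p_v}$, for $w\in B$, are linear. So is $v\mapsto\ip{u_v}{g\nu_B}$, by \eqref{e:tangent}. The vectors $p_w$ and $g\nu_B$ span $\R^4$, so $u$ is linear on $B$. Since it has zero strain there, it is trivial on $B$.
\end{proof}

\begin{prop}\label{p:five}
Let $T$ be a reduced panel graph with $|V|$ good, and let $p$ be generic in $\cX(T)$. Let $N$ be a set of five vertices, no four of which lie in a panel, and let $\sum_{i\in N}\lambda_ip_i=0$ be the linear dependence among them. Suppose that
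\[
\sum_{i\in N}\lambda_iu_i=0\qquad\text{for all }u\in F(T,p).
\]
Then the restrictions of the flexes to $N$, modulo trivial fields, form a space of dimension $t\leq1$.
\end{prop}

\begin{proof}
If $\cB+N$ is not sparse then, by \eqref{e:delta} and Lemma \ref{l:reduced}, $N$ lies in the union of two panels with two common vertices. In that case $t\leq1$. So assume that $\cB+N$ is sparse, and suppose that $t\geq2$.

Put $\cX=\cX(T)$ and $\cX'=\cX(T+N)$, and let $p_0=(q,z_0)$ be generic in $\cX'$. Choose a basis $\lambda^1,\lambda^2$ of $D(N)$ depending rationally on $q$, and put $\eta(q,z)=(\lambda^1\cdot z,\lambda^2\cdot z)$. By Theorem \ref{t:whiteley}, $\eta$ is a submersion on $\cX$ near $p_0$, and its zero set there is $\cX'$.

\emph{Step 1: limits of flexes.}
Let $y\in K(\cB)$ be generic over $\Q(p_0)$. For rational $\eps\neq0$, the point $p_\eps=(q,z_0+\eps y)$ is generic in $\cX$. Along some sequence $\eps\to0$, the spaces $F(T,p_\eps)$ converge to a subspace $M_y\subseteq F(T,p_0)$ of dimension $\varphi(T)$. The dependence on $N$ at $p_\eps$ is the vector $\lambda_y\in D(N)$ orthogonal to $y$, which does not vary with $\eps$. So $\lambda_y$ annihilates $M_y$, and each $u\in M_y$ has the form
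\begin{equation}\label{e:limit}
u_i=Aq_i+y_ie\qquad(i\in N),
\end{equation}
where $A$ is a $4\times3$ matrix and $e\in\R^4$.

By Lemma \ref{l:good} and \eqref{e:lower}, the flexes of $T$ at $p_0$ which are trivial on $N$ form a space of dimension
\[
\varphi(T+N)=f(G+N)\leq\dim F(T+N,p)=\varphi(T)-t.
\]
Since $M_y$ contains the trivial fields, its restriction to $N$ has dimension at least $t+6\geq8$. On the other hand, the velocity fields $i\mapsto Aq_i$ on $N$ at $p_0$ form a space of dimension $12-5=7$, because five generic points impose independent conditions on conics. We can therefore fix $u\in M_y$ with $e\neq0$ in \eqref{e:limit}. Choose a rational positive definite $g$ with $\gamma=\ip{\nu_N}{ge}\neq0$. By \eqref{e:tangent}, at $p_0$ we have
\begin{equation}\label{e:cross}
d\eta(gu)=\gamma\,\eta(q,y).
\end{equation}

\emph{Step 2: $\rho_g(\cX')$ is Zariski dense in $\rho_g(\cX)$.}
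Otherwise there is a polynomial $\psi$ over $\Q$ such that $\psi\circ\rho_g$ vanishes on $\cX'$ but not on $\cX$. Let $m\geq1$ be its order of vanishing along $\cX'$. In local coordinates $(\xi,\eta)$ centred at $p_0$,
\[
\psi\circ\rho_g=\Psi(\xi,\eta)+O(|\eta|^{m+1}),
\]
where $\Psi$ is homogeneous of degree $m$ in $\eta$. As $p_0$ and $y$ are generic, $\Psi(0,\eta(q,y))\neq0$. Take $u_\eps\in F(T,p_\eps)$ converging to $u$. We have $\eta(p_\eps)=\eps\eta(q,y)$, so \eqref{e:cross} and Euler's identity give
\[
d(\psi\circ\rho_g)_{p_\eps}(gu_\eps)=m\gamma\,\Psi(0,\eta(q,y))\,\eps^{m-1}+o(\eps^{m-1}).
\]
This is nonzero for small $\eps$, contrary to Lemma \ref{l:kernel}.

\emph{Step 3: conclusion.}
Since $p_0$ is generic in $\cX'$, Step 2 shows that $d\rho_g$ attains its generic rank at $p_0$. By Lemma \ref{l:kernel}, $\dim F(T,p_0)=\varphi(T)$. Thus $M_{y'}=F(T,p_0)$ for every generic $y'$, and so $\lambda_{y'}$ annihilates $u$. Choosing $y'$ with $\lambda_{y'}\cdot y\neq0$ gives $e=0$, a contradiction.
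\end{proof}

\section{Ratios of strains}\label{s:ratio}

Throughout this section, $T=(G_0,\cB)$ is a reduced panel graph with $|V|$ good, and $p=(q,z)$ is generic in $\cX(T)$. We are given a $4$-set $Q=\{c_1,c_2,a,a'\}$ such that $c_1c_2$ is an edge of $G_0$. We assume that the functionals $s_{c_1a}$ and $s_{c_2a}$ are linearly independent on $F(T,p)$, and that on this space
\[
s_{c_1a'}=\kappa_1s_{c_1a},\qquad s_{c_2a'}=\kappa_2s_{c_2a},
\]
with $\kappa_1,\kappa_2\neq0$. Our aim is to prove that $\kappa_1\neq\kappa_2$.

\subsection{Two closures}
For $i=1,2$, let $G_i$ be the graph of all pairs whose strain on $F(T,p)$ is a multiple of $s_{c_ia}$. Let $\cY_i$ be its family of maximal cliques of size at least four, and put $T_i=(G_i,\cY_i)$. Note that $c_1a$ is not an edge of $G_2$, and $c_2a$ is not an edge of $G_1$. Put $G=G_1\cup G_2$, and let $\cC$ be the disjoint union of the families $\cY_1$ and $\cY_2$. Fix $z^\circ\in\R^V$ such that $p^\circ=(q,z^\circ)$ is a generic configuration.

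\begin{lem}\label{l:closures}
\begin{enumerate}[(i)]
\item $T_i$ is reduced, and $\chi(T_i)=f(G_i)=\varphi(T)-1$.
\item The panels of $T$ are the sets $Y\cap Y'$ of size at least four with $Y\in\cY_1$ and $Y'\in\cY_2$.
\item Every stress of $G$ at $p^\circ$ is a sum of stresses supported on members of $\cC$.
\end{enumerate}
\end{lem}

\begin{proof}
Adding bars does not change $\cX(T)$. So Lemma \ref{l:good}, applied to $T$ with extra bars, shows that $G_i$ is the closure of $G_0+c_ia$ in the generic rigidity matroid. It also gives $r(G_i)=r(G_0)+1$ and $r(G)=r(G_0)+2$. A set which is rigid in $T_i$ is rigid in $G_i$, and hence is a clique. This proves (i).

If the strain on a non-edge vanished on $F(T,p)$, then adding it as a bar would give a reduced panel graph with the same $\varphi$ and a smaller $\chi$. This is impossible, so $G_1\cap G_2=G_0$. A set $Y\cap Y'$ of size at least four is therefore a clique of $G_0$. It is rigid in $T$, and so lies in a panel. Each panel lies in exactly one member of $\cY_1$ and exactly one member of $\cY_2$, and (ii) follows.

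By (i), each stress of $G_i$ at $p^\circ$ is a sum of stresses on members of $\cY_i$. The stress spaces of $G_1$ and $G_2$ meet in that of $G_0$. Since $r(G_1)+r(G_2)=r(G_0)+r(G)$, their sum has the dimension of the stress space of $G$. This proves (iii).
\end{proof}

Put $\cS=\sum_{C\in\cC}\Sym^2D(C)$.

\begin{lem}\label{l:split}
\begin{enumerate}[(i)]
\item If $\Omega$ is supported on $G$, $\Omega q=0$ and $\Omega z^\circ\in D(\cC)$, then $\Omega\in\cS$.
\item Let $\cA,\cA'$ be a partition of $\cC$, and let $\lambda\in D(\cA)\cap D(\cA')$. Then each component of $\lambda$ in $D(\cA)=\bigoplus_{Z\in\cA^*}D(Z)$ lies in $D(\cA')$.
\item For each $Y\in\cC$, the space $D(Y)\cap D(\cC-Y)$ is contained in the sum of the spaces $D(B)$ with $B\in\cB$ and $B\subseteq Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $z^\circ$ is not linear on $C$, the map $\Omega\mapsto\Omega z^\circ$ takes $\Sym^2D(C)$ onto $D(C)$. In (i) we can therefore subtract an element of $\cS$ to obtain a stress at $p^\circ$, and apply Lemma \ref{l:closures}(iii).

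For (ii), write $\lambda=\Omega z^\circ=\Omega'z^\circ$, with $\Omega\in\sum_{C\in\cA}\Sym^2D(C)$ and $\Omega'\in\sum_{C\in\cA'}\Sym^2D(C)$. Then $\Omega-\Omega'$ is a stress at $p^\circ$. We absorb the summands given by Lemma \ref{l:closures}(iii) into $\Omega$ and $\Omega'$, and so arrange that $\Omega=\Omega'$. Write $\Omega=\sum_{Z\in\cA^*}\Omega_Z$ with $\Omega_Z\in\Sym^2D(Z)$. The components of $\lambda$ are the vectors $\Omega_Zz^\circ$. By \eqref{e:col} they lie in the column space of $\Omega=\Omega'$, and hence in $D(\cA')$.

For (iii), say $Y\in\cY_1$. By (ii) with $\cA'=\{Y\}$, the space in question is contained in the sum of the spaces $D(Y\cap Z)$ with $Z\in(\cC-Y)^*$. Let $|Y\cap Z|\geq4$ and $\mu\in D(Y\cap Z)$. Then $\mu=\mu_1+\mu_2$ with $\mu_1\in D(\cY_1-Y)$ and $\mu_2\in D(\cY_2)$. Applying (ii) to $\mu-\mu_1$ and the partition $\cY_1,\cY_2$ gives $\mu\in D(\cY_2)$. So $Y\cap Z$ is flat for $\cY_2$ and lies in a member of $\cY_2$. By Lemma \ref{l:closures}(ii), it lies in a panel $B\subseteq Y$.
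\end{proof}

Put $\cZ=\cC^*$. This family is strictly sparse, by Lemma \ref{l:flat}.

\begin{lem}\label{l:notflat}
No member of $\cZ$ contains $Q$.
\end{lem}

\begin{proof}
Suppose that $Q\subseteq Z\in\cZ$, and let $\lambda$ span $D(Q)$. By Lemma \ref{l:flat} we have $\lambda=\sum_{C\subseteq Z}\lambda^C$ with $\lambda^C\in D(C)$.

Let $c\in\{c_1,c_2\}$, and let $e_c\in\R^V$ be the corresponding unit vector. For each $C\subseteq Z$ choose a vector $d^C$, supported on $C$, with $\sum_vd^C_vq_v=q_c$. Take $d^C=e_c$ when $c\in C$. Writing $x\odot y=xy^T+yx^T$, put
\[
\Omega=\lambda\odot e_c-\sum_{C\subseteq Z}\lambda^C\odot d^C.
\]
This matrix is supported on $G$, because $c$ is adjacent in $G$ to the rest of $Q$. We have $\Omega q=0$, and hence $\Omega z^\circ\in D(Z)$. So $\Omega\in\cS$ by Lemma \ref{l:split}(i), and column $c$ of $\Omega$ lies in $\sum_{C\ni c}D(C)$. This column equals $\lambda-\sum_{C\ni c}\lambda^C$. Taking $c=c_1$ and $c=c_2$ in turn, we obtain expansions
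\[
\lambda=\sum_{C\ni c_1}\alpha^C=\sum_{C\ni c_2}\beta^C,\qquad \alpha^C,\beta^C\in D(C).
\]

Put $\omega^C=\alpha^C-\beta^C$, where missing terms are zero. Since $\lambda_a\neq0$, some $Y\ni c_1$ has $\alpha^Y_a\neq0$. Then $Y$ contains $c_1a$, so $Y\in\cY_1$ and $c_2\notin Y$. Hence $\omega^Y_a\neq0$.

As $\sum_C\omega^C=0$, Lemma \ref{l:split}(iii) gives $\omega^C=\sum_{B\subseteq C}\omega^C_B$ with $B\in\cB$ and $\omega^C_B\in D(B)$. Choose $B\subseteq Y$ such that $\omega^Y_B$ is nonzero at $a$, and let $Y'$ be the member of $\cY_2$ containing $B$. The spaces $D(B)$ are independent, so $\omega^{Y'}_B=-\omega^Y_B$ and $\omega^{Y'}\neq0$. Thus $Y'$ contains $c_1$ or $c_2$. Since $a\in Y'$, we have $c_1\notin Y'$ and $c_2\in Y'$.

Choose $d\in B-a$. Then $R=\{c_1,c_2,a,d\}$ is a clique of $G$. It is flat for $\cC$, because $Y\cup Y'$ is. If $\mu$ spans $D(R)$ then $\mu\mu^T\in\cS$, by Lemma \ref{l:split}(i). Now $z_1^T\Omega' z_2=0$ for all $\Omega'\in\cS$, $z_1\in K(\cY_1)$ and $z_2\in K(\cY_2)$. So $\mu$ annihilates $K(\cY_1)$ or $K(\cY_2)$, and $R$ lies in a member of $\cY_1$ or of $\cY_2$. This is impossible, since $R$ contains both $c_1a$ and $c_2a$.
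\end{proof}

\subsection{A piecewise projective deformation}

\begin{lem}\label{l:tau}
There are real numbers $\tau_{vw}$, one for each pair of vertices, and $t_{Z,v}$, for $v\in Z\in\cZ$, such that $\tau_{vw}=t_{Z,v}+t_{Z,w}$ for all distinct $v,w\in Z$, and
\[
\tau_{c_1a'}-\tau_{c_1a}\neq\tau_{c_2a'}-\tau_{c_2a}.
\]
\end{lem}

\begin{proof}
Let $\tilde G$ be obtained from $G$ by making each $Z\in\cZ$ a clique. Each induced subgraph $G[Z]$ is $3$-rigid. This follows from Lemma \ref{l:flat}(i), Lemma \ref{l:reduced}(i) and \eqref{e:lower}, applied with the members of $\cC$ in $Z$ as panels. So, in a stress of $\tilde G$ at $p^\circ$, the new edges can be cancelled by stresses supported on members of $\cZ$. By Lemma \ref{l:closures}(iii), every stress of $\tilde G$ is then a sum of stresses $\Omega_Z$ supported on members of $\cZ$. If the sum is supported on a set $X\subseteq V$ then, by \eqref{e:col}, so is each $\Omega_Z$. Writing $H_X$ for the restriction of the panel graph $(\tilde G,\cZ)$ to $X$, we conclude that
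\begin{equation}\label{e:six}
\chi(H_X)=f(\tilde G[X])\geq6\qquad\text{whenever }|X|\geq3.
\end{equation}

Suppose that the lemma fails. By linear duality there are numbers $\mu_{Z,e}$, indexed by the pairs $e\subseteq Z$, with two properties. First, $\sum_{e\ni v}\mu_{Z,e}=0$ for all $v\in Z$. Second, $\sum_Z\mu_{Z,e}$ is $\pm1$ on the four pairs $c_ia,c_ia'$ and is zero on all other pairs. Let $X\supseteq Q$ be the union of the pairs $e$ for which some $\mu_{Z,e}$ is nonzero. By the first property, any $Z$ with a nonzero $\mu_{Z,e}$ has $|Z\cap X|\geq4$, and so gives a panel of $H_X$.

Let $v\in X\setminus Q$. There are a set $Z$ and distinct vertices $w,w'$ with $\mu_{Z,vw}$ and $\mu_{Z,vw'}$ nonzero. By the second property, each of $vw$ and $vw'$ lies in a further panel of $H_X$. These two panels are distinct, since panels share at most two vertices. So $v$ lies in at least three panels of $H_X$, and $\wt(v)\leq0$ by Lemma \ref{l:weight}.

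Each vertex of $Q$ lies in a panel of $H_X$. It therefore has weight at most $3/2$, with equality only if that panel is unique. By \eqref{e:six}, equality holds at all four vertices. Each of the pairs $c_ia,c_ia'$ lies in a panel of $H_X$, so a single panel contains $Q$. This contradicts Lemma \ref{l:notflat}.
\end{proof}

\begin{prop}\label{p:ratio}
Under the hypotheses of this section, $\kappa_1\neq\kappa_2$.
\end{prop}

\begin{proof}
Take the numbers given by Lemma \ref{l:tau}, and put $\theta_{Z,v}=\exp(\eps t_{Z,v})$ for a small $\eps\neq0$. We seek a configuration $p'$ such that, for each $Z\in\cZ$, the vectors $(p'_v/\theta_{Z,v})_{v\in Z}$ satisfy all the linear dependences of $(p_v)_{v\in Z}$. These dependences lie in the independent spaces $D(Z)$. So this linear system has full row rank at $\eps=0$, and it has solutions $p'$ tending to $p$ as $\eps\to0$. For such a solution,
\[
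p'_v=\theta_{Z,v}A_Zp_v\qquad(v\in Z),
\]
with matrices $A_Z$ close to the identity. Each panel of $T$ lies in some $Z$ and so remains coplanar. Thus $p'\in\cX(T)$. By semicontinuity and Lemma \ref{l:closures}(i), $\dim F(T,p')=\varphi(T)$ and
\begin{equation}\label{e:Ti}
\dim F(T_i,p')\leq\dim F(T_i,p)\leq\varphi(T)-1=\chi(T_i).
\end{equation}

Fix $i\in\{1,2\}$. Let $L$ be the vector space whose elements consist of a number $\sigma_e$ for each edge $e$ of $G_i$, together with a velocity field $u^Y$ at $p'$ on each $Y\in\cY_i$, taken modulo trivial fields, subject to the equations $s_e(u^Y)=\sigma_e$ for $e\subseteq Y$. A linear relation among these equations would give stresses on the members of $\cY_i$ with sum zero. The spaces $D(Y)$ remain independent for drawings near $q$, so \eqref{e:col} shows that the equations are independent. Hence $\dim L=3|V|-\chi(T_i)$. The natural map from velocity fields at $p'$ to $L$ has kernel $F(T_i,p')$. By \eqref{e:Ti}, it is surjective.

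Choose $u\in F(T,p)$ with $s_{c_ia}(u)=1$. For $Y\in\cY_i$ with $Y\subseteq Z\in\cZ$, put
\[
u^Y_v=\theta_{Z,v}(A_Z^T)^{-1}u_v,\qquad\sigma_e=\exp(\eps\tau_e)\,s_e(u).
\]
This defines an element of $L$. Let $u^i$ be a velocity field at $p'$ which maps to it. Then $u^i$ has zero strain on the edges of $G_0$ and is trivial on the panels of $T$. So $u^i\in F(T,p')$. Moreover $s_{c_ia}(u^i)\neq0$, and
\begin{equation}\label{e:newratio}
s_{c_ia'}(u^i)/s_{c_ia}(u^i)=\kappa_i\exp\big(\eps(\tau_{c_ia'}-\tau_{c_ia})\big).
\end{equation}

Suppose that $\kappa_1=\kappa_2$. Then the identity
\[
s_{c_1a'}(u)\,s_{c_2a}(\tilde u)=s_{c_1a}(u)\,s_{c_2a'}(\tilde u)
\]
holds for all flexes $u,\tilde u$ at the generic point $p$. It therefore holds at every point of $\cX(T)$ where the flex space has dimension $\varphi(T)$, and in particular at $p'$. Substituting $u^1$ and $u^2$ contradicts \eqref{e:newratio} and the choice of $\tau$.
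\end{proof}

\section{The molecular origami theorem}\label{s:main}

In the next three lemmas, $H=(G,\cB)$ is a reduced panel graph with $n\geq4$ vertices, and $n-1$ is good.

\begin{lem}\label{l:a}
If $H$ has a vertex $v$ of type (a), then $\varphi(H)=\chi(H)$.
\end{lem}

\begin{proof}
Let $p$ be generic in $\cX(H)$, let $N$ be the set of neighbours of $v$, and put $x=p_v$. Let $M$ be the flex space of $T=H-v$ at the restriction of $p$. By Lemma \ref{l:delete}, $T$ is reduced, $\dim M=\chi(T)$, and $x$ is generic over the other vectors. No three vertices of $N$ have identically zero strains on $M$, since together with $v$ they would form a rigid set. In particular, no four of them lie in a panel, and any four are linearly independent.

A flex of $H$ consists of $u\in M$ and $u_v\perp x$ which satisfy $\ip{u_v}{p_i}+\ip{u_i}{x}=0$ for $i\in N$. By \eqref{e:del}, it suffices to show that these equations are independent. If they are not, there is a nonzero $\omega\in\R^N$ with
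\begin{equation}\label{e:omega}
\sum_i\omega_ip_i\in\R x,\qquad\sum_i\omega_i\ip{u_i}{x}=0\quad(u\in M).
\end{equation}
This requires $|N|\geq4$. Write $x=\sum_ix_ip_i$, and consider the quadratic polynomial
\[
\Phi(u)=\sum_ix_i\ip{u_i}{x}=\sum_{i<j}s_{ij}(u)\,x_ix_j.
\]
If $|N|=4$ then $\omega$ is proportional to $(x_i)$. As $x$ is generic, $\Phi(u)=0$ as a polynomial for every $u\in M$. So all strains on $N$ vanish, a contradiction.

Let $|N|=5$, and let $t$ be the rank of the linear map $u\mapsto\Phi(u)$. For a flex of $H$, the polynomial $\Phi(u)$ vanishes at the generic point $x$. If $t\leq1$, it is then the zero polynomial, and $N$ is rigid in $H$. This is impossible, so $t\geq2$.

Rescale the vectors so that $\sum_ip_i=0$, and consider the linear polynomial
\[
\Lambda(u)=\sum_i\ip{u_i}{x}=\sum_j\Lambda_j(u)\,x_j.
\]
In \eqref{e:omega}, the vector $\omega$ is a combination of $(x_i)$ and $(1,\dots,1)$. As $x$ is generic, we obtain the polynomial identity
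\begin{equation}\label{e:cross2}
\Phi(u)\Lambda(\tilde u)=\Phi(\tilde u)\Lambda(u)\qquad(u,\tilde u\in M).
\end{equation}
By Proposition \ref{p:five}, the map $\Lambda$ is nonzero. If it had rank one then, by \eqref{e:cross2}, $\Phi$ would vanish on its kernel, giving $t\leq1$. So it has rank at least two.

Unique factorisation in \eqref{e:cross2} now gives $\Phi(u)=(\sum_jm_jx_j)\Lambda(u)$, with constants $m_j$ independent of $u$. Since $\Phi(u)$ has no square terms, $\Lambda_j=0$ whenever $m_j\neq0$. For these $j$, the vector $p_j$ is orthogonal to $\sum_iu_i$ for all $u\in M$. The latter vectors span a space of dimension at least two, so at most two of the $m_j$ are nonzero. Finally, $s_{ij}=m_i\Lambda_j+m_j\Lambda_i$. So the strains among three vertices of $N$ vanish identically, a contradiction.
\end{proof}

\begin{lem}\label{l:b}
If $H$ has a vertex $v$ of type (b), then $\varphi(H)=\chi(H)$.
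\end{lem}

\begin{proof}
Let $p$ be generic in $\cX(H)$, let $B$ be the panel at $v$, and let $W$ be its plane. By Lemma \ref{l:delete}, $T=H-v$ is reduced and $x=p_v$ is generic in $W$. Every flex of $T$ is trivial on $B-v$. Let $M$ be the space of flexes of $T$ which vanish there. By \eqref{e:del}, it suffices to show that the functionals $u\mapsto\ip{u_a}{x}$, one for each bar $va$, are independent on $M$.

For a bar $va$, let $\ell_a(u)$ be the linear form $\ip{u_a}{\cdot}$ on $W$. We have $p_a\notin W$ by Lemma \ref{l:flat}(ii), and $\ip{u_a}{p_a}=0$. So $\ell_a(u)$ determines $u_a$. If the map $\ell_a$ had rank at most one on $M$, then $\ip{u_a}{x}=0$ would force $u_a=0$, and $B+a$ would be rigid in $H$. Hence $\ell_a$ has rank at least two. This settles the case of at most one bar.

Suppose that there are two bars $va$ and $va'$, and that their functionals are dependent. As $x$ is generic, $\ell_a(u)\ell_{a'}(\tilde u)=\ell_a(\tilde u)\ell_{a'}(u)$ as polynomials on $W$, for all $u,\tilde u\in M$. By unique factorisation, $\ell_{a'}=\kappa\ell_a$ for a constant $\kappa\neq0$. For $c\in B-v$ and $u\in M$ we have $s_{ca}(u)=\ell_a(u)(p_c)$, and so $s_{ca'}=\kappa s_{ca}$ on all flexes of $T$. Since $B-v$ spans $W$, there are $c_1,c_2\in B-v$ for which $s_{c_1a}$ and $s_{c_2a}$ are independent. This contradicts Proposition \ref{p:ratio}.
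\end{proof}

The next lemma covers type (c). Its case $k=3$ will be needed to show that $\chi(H)$ is positive.

\begin{lem}\label{l:c}
Suppose that $v$ lies on no bar and in exactly $k\in\{2,3\}$ panels $B_1,\dots,B_k$, and that these panels share a second vertex $w$. Then $\chi(H)>0$. If $k=2$ then $\varphi(H)=\chi(H)$.
\end{lem}

\begin{proof}
For $a\in\bigcup_iB_i\setminus\{v,w\}$, form $H_a=(G_a,\cB_a)$ from $H$ by deleting $v$ and replacing each $B_j$ by the clique $(B_j-v)\cup\{a\}$. This clique is a panel if it has at least four vertices. We first find $a$ with $f(G_a)=f(G)$.

Let $p^\circ$ be a generic configuration, and let $M$ be the flex space of the graph $G-v$ there. Each $u\in M$ is given on $B_j-v$ by a skew-symmetric matrix $S_j$. For $x\in\R^4$, put
\[
M_x=\{u\in M:S_1x=\dots=S_kx\}.
\]
Then $\dim M_x=f(G)$ for $x=p^\circ_v$, and $\dim M_x=f(G_a)$ for $x=p^\circ_a$. Define a skew-symmetric matrix $S(x)$ by $\ip{y}{S(x)y'}=\det(p^\circ_w,x,y,y')$. The matrices $S(x)$ form the $3$-dimensional space $\Sigma$ of skew-symmetric matrices which annihilate $p^\circ_w$. If $x\notin\R p^\circ_w$, then those which also annihilate $x$ are the multiples of $S(x)$.

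Let $\Pi\subseteq\Sigma^{k-1}$ be the image of $M$ under $u\mapsto(S_j-S_1)_{j\geq2}$. For $x\notin\R p_w^\circ$ we have $\dim M_x=\dim M-\dim\Pi+\dim\ker\Theta_x$, where
\[
\Theta_x:\R^{k-1}\to\Sigma^{k-1}/\Pi,\qquad(t_j)\mapsto(t_jS(x))+\Pi.
\]
A largest minor of $\Theta_x$ which is not identically zero is a form of degree at most $k-1$ on $\R^4/\R p^\circ_w$. There are at least $2k$ choices of $a$, and they give generic points of this projective plane. Four generic points lie on no line, and six lie on no conic. So the minor is nonzero at some $p^\circ_a$, and for this $a$ we have $f(G_a)=f(G)$.

Passing from $\cB$ to $\cB_a$ lowers $\delta$ by at most one on each subfamily, so $\cB_a$ is sparse. Take a generic point of $\cX(H_a)$, and extend it to $V$ by $p_v=p_a+p_w$. For the resulting drawing, the lifts of $\cB$ are the lifts of $\cB_a$ extended by $z_v=z_a+z_w$. They form a space of dimension $n-\sum_{B\in\cB}(|B|-3)$, so $p\in\cX(H)$. In a flex of $H$ at $p$, the matrices of $B_1,\dots,B_k$ agree on $p_v$ and $p_w$, and hence on $p_a$. So restriction embeds $F(H,p)$ in the flex space of $H_a$. By Lemma \ref{l:good}(ii),
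\[
\varphi(H)\leq\varphi(H_a)=f(G_a)=f(G).
\]

Thus $\varphi(H)=f(G)$. By Lemma \ref{l:good}(i), every set which is rigid in $G$ lies in a panel. By Lemma \ref{l:good}(ii), a set which is rigid in $H-v$ is rigid in $G-v$, and hence in $G$. So $H-v$ is reduced, and \eqref{e:del} gives
\[
\chi(H)=\chi(H-v)-2(k-1)=f(G-v)-2(k-1)\geq2.
\]
Finally, let $k=2$. If $\Pi\neq\Sigma$ then $\Theta_x$ is injective for generic $x$, and $B_1\cup B_2$ is rigid in $G$. This is impossible. So $\Pi=\Sigma$, and $\varphi(H)=f(G)=f(G-v)-2=\chi(H)$.
\end{proof}

We can now prove the main result, which includes Theorem \ref{t:intro}.

\begin{thm}\label{t:main}
Let $H=(G,\cB)$ be a panel graph. Then $\varphi(H)=f(G)$. If $H$ is reduced, this number equals $\chi(H)$.
\end{thm}

\begin{proof}
By Lemma \ref{l:good} it suffices to show that every $n$ is good. This is clear for $n\leq3$. Suppose that $H$ is reduced and $\varphi(H)\neq\chi(H)$. Choose $H$ with the fewest vertices and, subject to this, the fewest edges. By Lemmas \ref{l:weight}, \ref{l:a}, \ref{l:b} and \ref{l:c}, we will have a contradiction once we show that $\chi(H)>0$.

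If $H$ has a bar $e$, then $H-e$ is reduced and $\chi(H)=\varphi(H-e)-1\geq5$. So assume that there are no bars. Sparsity gives
\[
\sum_{B\in\cB}|B|\leq4\sum_{B\in\cB}(|B|-3)<4|V|,
\]
and so some vertex $v$ lies in $k\leq3$ panels.

Suppose first that the planes at $v$ have independent normals at a generic point of $\cX(H)$. By Lemma \ref{l:delete} and \eqref{e:del}, $\chi(H)\geq\varphi(H-v)+3-3k$. This is positive if $k\leq2$. If $k=3$ then $V-v$ lies in no panel, so $\varphi(H-v)\geq7$ and the bound is again positive.

It remains to consider three panels $B_1,B_2,B_3$ at $v$ with dependent normals. For a lift $z$, let $\ell_i$ be the linear form which gives $z$ on $B_i$. The $2\times3$ matrix with rows $\ell_2-\ell_1$ and $\ell_3-\ell_1$ has rank at most one for generic $z$, and hence for all $z\in K(\cB)$. In a linear space of such matrices, either a fixed nontrivial combination of the two rows always vanishes, or all rows are multiples of one fixed form $m$.

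Add a new vertex to all three panels, at a generic point $x$ of the drawing. By Lemma \ref{l:reduced}(ii) the family remains sparse. By Theorem \ref{t:whiteley}, the conditions $\ell_2(x)=\ell_1(x)$ and $\ell_3(x)=\ell_1(x)$ are then independent on $K(\cB)$. This rules out the first alternative.

So each difference $\ell_i-\ell_j$ is a multiple of $m$. Adding two new vertices to both $B_i$ and $B_j$ therefore imposes at most one condition on $K(\cB)$, and the enlarged family is not sparse. Hence some subfamily of $\cB$ containing $B_i$ and $B_j$ has $\delta\leq4$. By Lemma \ref{l:reduced}(ii) this subfamily is $\{B_i,B_j\}$, and $|B_i\cap B_j|=2$. The vertices of all three intersections lie on the line $m=0$, which contains at most two points of a generic drawing. So the three panels share two vertices, and $\chi(H)>0$ by Lemma \ref{l:c}.
\end{proof}

\section{Applications and Conjectures}\label{s:app}

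\subsection{Polyhedral surfaces}
Let $\Gamma$ be the graph of a polyhedral surface of any genus, possibly with boundary. We assume that $\Gamma$ is simple and that each face is bounded by a simple cycle. Let $\cB$ consist of the vertex sets of the non-triangular faces, and complete these sets to cliques to obtain a panel graph $H=(G,\cB)$. Its flexes are the infinitesimal motions of the surface which keep each face rigid.

Let $\hat\Gamma$ be obtained from $\Gamma$ by attaching a minimally $3$-rigid block along each non-triangular face. As in \cite{ckp,cck}, the \emph{discus-and-hole graph} $\Gamma^\dagger$ is the case in which each block consists of the boundary cycle and two new vertices joined to all of it. A graph is \emph{$(3,6)$-sparse} if each subgraph with $m\geq3$ vertices has at most $3m-6$ edges.

\begin{cor}\label{c:origami}
A generic polyhedral surface has as many infinitesimal degrees of freedom as a generic framework on $\hat\Gamma$. In particular, it is infinitesimally rigid if and only if $\hat\Gamma$ is $3$-rigid. If $\Gamma^\dagger$ is $(3,6)$-sparse, then four vertices of the generic surface are coplanar only if they lie in a common face.
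\end{cor}

\begin{proof}
At a generic configuration, a block and a clique impose the same constraints on the vertices of a face. So $f(\hat\Gamma)=f(G)$, and the first two statements follow from Theorem \ref{t:main}.

By Lemma \ref{l:flat}(ii), the last statement will follow if $\cB$ is strictly sparse. Let $\cA$ consist of $k\geq2$ faces whose boundary cycles have a total of $m$ vertices and $e$ distinct edges. Since $\delta$ is additive over connected components, we may assume that the union of these cycles is connected. Applying $(3,6)$-sparsity to this union together with its blocks gives
\[
6\leq3(m+2k)-e-2\sum_{B\in\cA}|B|=2\delta(\cA)-(e-m).
\]
If $e=m$ then the union is a single cycle and $\delta(\cA)\leq2$, which contradicts this inequality. So $e>m$, and $\delta(\cA)\geq4$.
\end{proof}

This removes the conjectural step from the application to rigid origami proposed in \cite[Section 4.3]{cck}. For example, consider a spherical surface with one non-triangular face and any number of holes. If its looped face graph passes the $(3,0)$ pebble game test of \cite[Section 3]{cck}, then the generic surface is infinitesimally rigid and has no coplanar quadruples of vertices other than those within a face.

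\subsection{Hinges, pins and bars}
Given a body-and-hinge graph, take two vertices for each hinge. For each body take a panel consisting of the vertices of its hinges and four vertices of its own. Generic configurations give generic body-and-hinge frameworks, and generic points of $\cX(H)$ give panel-and-hinge frameworks. So Theorem \ref{t:main} contains the $3$-dimensional case of the molecular theorem \cite{kt}. It also allows hinges to be concurrent or to be shared by many bodies, and it allows pins and bars to be added freely.

The count $\chi$, which we carried through the induction, has a familiar meaning. Let $G$ be closed in the generic rigidity matroid, and let $\cB$ be its family of maximal cliques of size at least four. Then $(G,\cB)$ is reduced by Lemma \ref{l:good}, and so
\[
r(G)=|E|-\sum_{B\in\cB}\binom{|B|-3}{2}.
\]
This is a rearrangement of the formula conjectured by Dress \cite[Conjecture 1.2]{jjv}. Its cofactor analogue was proved in \cite{cjt}, and the inequality $\leq$ in \cite{jjv}.

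\subsection{Other families of realisations}
Two questions are not settled by Theorem \ref{t:main}. The first is the further question in \cite{cck} about \emph{developable} surfaces, where the face angles at each interior vertex sum to $2\pi$. This imposes metric conditions, and the projective deformations used above do not preserve them.

The second concerns overbraced surfaces, such as the cube in Example \ref{ex:cube}. For these, a generic point of $\cX(H)$ flattens certain rigid parts, while special drawings may have lifts which do not. Our theorem says nothing about such additional components of the space of panel realisations beyond the bound \eqref{e:lower}. We expect the component of convex realisations to attain that bound.

\begin{conjecture}
Let a polyhedral surface be obtained by removing some faces from a convex $3$-polytope, and let $H=(G,\cB)$ be its panel graph. Then some convex realisation $p$ of the polytope satisfies $\dim F(H,p)=f(G)$.
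\end{conjecture}

\end{document}
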